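\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\bigskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\GEN}[1]{\langle #1\rangle}

\begin{document}

\title{Extensions of Abelian Groups and Involutive Yang-Baxter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

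\begin{abstract}
A finite group is an involutive Yang-Baxter group (IYB group) if it is the permutation group of a
finite involutive non-degenerate set theoretic solution of the Yang-Baxter equation. Ced\'o, Jespers
and del R\'{\i}o proved that finite abelian-by-cyclic groups are IYB. We ask which quotients can
replace the cyclic one. Let $Q$ be a finite group that does not map onto $C_2\times C_2$, for
instance a group of odd order. We prove that every finite extension of an abelian group by $Q$ is
IYB if and only if all Sylow subgroups of $Q$ are cyclic. For an arbitrary finite group $Q$ this
condition is still sufficient, and it is necessary at every odd prime. In particular, for each odd
prime $p$ there are $2$-generated $p$-groups that have an abelian normal subgroup of index $p^2$ and
are not IYB.
\end{abstract}

\section{Introduction}

A finite involutive non-degenerate set theoretic solution $r(x,y)=(f_x(y),g_y(x))$ of the
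Yang-Baxter equation on a set $X$ determines the permutation group $\GEN{f_x\mid x\in X}$. The
groups that arise in this way are called {\em IYB groups}. They were introduced by Ced\'o, Jespers
and del R\'{\i}o \cite{CJR} as a first step towards the classification of such solutions. By
\cite[Theorem~2.1]{CJR}, a finite group $G$ is IYB if and only if there are a $G$-module $B$ and a
bijective 1-cocycle $G\to B$. Equivalently, $G$ is the multiplicative group of a left brace. Every
IYB group is solvable \cite[Theorem~2.15]{ESS}.

In support of the converse, it is proved in \cite[Section~3]{CJR} that the following finite groups
are IYB: split extensions of an abelian group by an IYB group, abelian-by-cyclic groups, and
nilpotent groups of class $2$. The converse was disproved by Bachiller \cite{Bac}, so the problem
became that of locating the boundary of the class. The result on class $2$ has been extended in
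\cite{Eis,BDG,CO} and finally by Meng, Ballester-Bolinches and Jim\'enez-Seral \cite{MBJ}, who
showed that every finite solvable group with Sylow subgroups of class at most $2$ is IYB. In the
other direction, Gong \cite{Gong} found solvable non-IYB groups whose Sylow subgroups are IYB, and
Cascella and Vendramin \cite{CV} showed that the least order of a solvable non-IYB group is $384$.

This paper concerns the two results of \cite{CJR} on extensions of abelian groups. For a finite
group $Q$, say that $G$ is {\em abelian-by-$Q$} if it has an abelian normal subgroup $A$ with
$G/A\cong Q$. For which $Q$ is every finite abelian-by-$Q$ group IYB? The results above do not
decide this, since the Sylow subgroups of $G$ can have arbitrarily large class when $Q$ is fixed. Our
answer is Theorem~\ref{Main}:
\begin{quote}
{\em If $Q$ does not map onto $C_2\times C_2$, then every finite abelian-by-$Q$ group is IYB if and
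only if all Sylow subgroups of $Q$ are cyclic. For arbitrary $Q$, this condition is sufficient, and
it is necessary that the Sylow subgroups of odd order be cyclic.}
\end{quote}
Thus the abelian-by-cyclic theorem extends to quotients with cyclic Sylow subgroups, and among
quotients of odd order it extends no further. We are not able to remove the hypothesis on
$C_2\times C_2$. In particular, the case $Q=C_2\times C_2$ remains open.

The paper is organized as follows. In Section~\ref{Cyclic} we prove sufficiency, in a form that also
contains the result on split extensions. The proof combines the lifting criterion of Ben David and
Ginosar \cite[Section~4]{BDG} with corestriction. The main work is the proof of necessity, where one
has to exclude all bijective 1-cocycles, and not only those lifted from $Q$. In
Section~\ref{Models} we show that if enough finite quotients of a $p$-adic space group are IYB, then
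its translation space carries an invariant commutative algebra structure. By letting different parts
of the lattice shrink at different rates, we force any prescribed chain of submodules to consist of
ideals. The passage from abelian groups of affine maps to commutative rings is well known; see
\cite{CDS} and, for the comparison of additive and multiplicative orders, \cite{FCC}. Braces on
crystallographic groups have been studied in \cite{Rump,LSZ}. In Section~\ref{NonCyclic} we
construct space groups for which no such algebra exists, and deduce the main theorem.
Section~\ref{Examples} contains examples and describes what is left open.

\section{Quotients with cyclic Sylow subgroups}\label{Cyclic}

Throughout, $p$ is a prime, $\Z_p$ is the ring of $p$-adic integers and $|G|_p$ is the order of a
Sylow $p$-subgroup of $G$. A 1-cocycle $\pi:G\to B$ defines the affine action $b\mapsto\pi(g)+gb$ of
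$G$ on $B$, which is transitive if and only if $\pi$ is surjective. The following local criterion is
known; compare \cite[Lemma~2.3 and Theorem~2.4]{CV}.

\begin{lemma}\label{local}
A finite group $G$ is IYB if and only if, for every prime $p$, there are a $G$-module $B_p$ of order
$|G|_p$ and a surjective 1-cocycle $G\to B_p$.
\end{lemma}

\begin{proof}
Given a bijective 1-cocycle, project it onto the primary components of the module. Conversely, a
product of transitive $G$-sets of pairwise coprime sizes is transitive. So the product cocycle
$G\to\prod_pB_p$ is surjective, and hence bijective.
\end{proof}

Let $D$ be a finite solvable group with a cyclic Sylow $p$-subgroup of order $p^a$. In
$D/O_{p'}(D)$ the largest normal $p$-subgroup is cyclic and self-centralizing. The quotient by it is
therefore abelian, and so it is a $p'$-group. Hence
\begin{equation}\label{cyc}
D/O_{p'}(D)\cong(\Z/p^a\Z)\rtimes U,
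\end{equation}
where $U$ is a group of $(p-1)$-th roots of unity in $\Z_p$ acting by multiplication.

\begin{theorem}\label{Positive}
Let $G$ be a finite group with an abelian normal subgroup $A$ such that $Q=G/A$ is IYB. Suppose
that, for each prime $p$, either the Sylow $p$-subgroups of $Q$ are cyclic, or the Sylow $p$-subgroup
of $A$ has a complement in a Sylow $p$-subgroup of $G$. Then $G$ is IYB.
\end{theorem}

\begin{proof}
We verify the condition of Lemma~\ref{local} for a fixed $p$. After factoring out the $p'$-part of
$A$ we may assume that $A$ is a $p$-group. If $A$ has a complement in a Sylow $p$-subgroup, then
$G\cong A\rtimes Q$ by Gasch\"utz's theorem. Take a surjective 1-cocycle $\pi:Q\to B$ with
$|B|=|Q|_p$. Then $(a,q)\mapsto(a,\pi(q))$ is a surjective 1-cocycle $G\to A\oplus B$, as required.

Suppose now that a Sylow $p$-subgroup $P$ of $Q$ is cyclic of order $p^a$. By (\ref{cyc}), the group
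$Q$ acts on $B=\Z/p^a\Z$ through $U$, and the first coordinate gives a surjective 1-cocycle
$\pi:Q\to B$. The subgroup $P$ acts trivially on $B$, and $\pi|_P$ is an isomorphism. Consider the
homomorphism
$$\Phi_Q:\Ext^1_{\Z Q}(B,A)\longrightarrow H^2(Q,A)$$
that sends an extension of modules to the image of $[\pi]$ under its connecting map. This is the
Yoneda product with $[\pi]$. Define $\Phi_P$ in the same way using $\pi|_P$.

The map $\Phi_P$ is surjective. Indeed, $H^2(P,A)$ is a quotient of $A^P$, and the class of
$t\in A^P$ is the image of the module obtained from $A$ by adjoining a $P$-fixed element $b$ with
$p^ab=t$. By the projection formula, $\cor\circ\,\Phi_P=\Phi_Q\circ\cor$. Moreover
$\cor:H^2(P,A)\to H^2(Q,A)$ is surjective, because $[Q:P]$ is prime to $p$. Hence $\Phi_Q$ is
surjective.

Choose $0\to A\to E\to B\to0$ whose image under $\Phi_Q$ is the class of $G$. The subgroup
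$\{(x,q)\in E\rtimes Q\mid x+A=\pi(q)\}$ is an extension of $A$ by $Q$ with this class, so it is
isomorphic to $G$. The first coordinate is a surjective 1-cocycle onto $E$, and $|E|=|G|_p$.
\end{proof}

A finite group with cyclic Sylow subgroups is metacyclic, so it is IYB by
\cite[Corollary~3.9]{CJR}. This gives the following.

\begin{corollary}\label{Zgroup}
If all Sylow subgroups of $Q$ are cyclic, then every finite abelian-by-$Q$ group is IYB.
\end{corollary}

\section{Affine models of $p$-adic space groups}\label{Models}

By a {\em space group} with point group $Q$ we mean an extension $1\to T\to\Gamma\to Q\to1$, where
$Q$ is finite and $T\cong\Z_p^n$ with $n\ge1$. The action of $Q$ on $T$ need not be faithful. We
write $T$ additively and put $V=\Q_p\otimes T$. As $H^1(Q,V)=H^2(Q,V)=0$, the inclusion $T\to V$
extends to a 1-cocycle $\Gamma\to V$, and this extension is unique up to a coboundary. A
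{\em lattice} in $V$ is the $\Z_p$-span of a basis.

An {\em affine model} of $\Gamma$ consists of a commutative associative bilinear product on $V$
preserved by $Q$, and a continuous map $c:\Gamma\to1+V$ into the algebra $\Q_p\oplus V$ obtained by
adjoining an identity, such that
\begin{enumerate}
\item[(i)] $c(\gamma\delta)=c(\gamma)\,\gamma(c(\delta))$ for all $\gamma,\delta\in\Gamma$;
\item[(ii)] $c(t)=\exp(t)$ for all $t$ in some open subgroup of $T$;
\item[(iii)] $c(\Gamma)=1+L$ for some lattice $L$ in $V$.
\end{enumerate}
Each $c(\gamma)$ is then invertible, and $y\mapsto c(\gamma)\gamma(y)$ is a transitive affine action
of $\Gamma$ on $1+L$. Its linear part $a\mapsto c(\gamma)\gamma(a)$ preserves $L$.

We use two elementary remarks on a finite dimensional commutative algebra on which a group acts by
automorphisms. If there is no non-zero fixed vector, then the algebra is nilpotent, because
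otherwise its largest idempotent would be such a vector. If the algebra is nilpotent and is
irreducible as a module, then its product is zero, because its square is a proper submodule.

Fix a decomposition $V=V_1\oplus\dots\oplus V_s$ into $Q$-submodules, and put
$$V_{\le j}=V_1\oplus\dots\oplus V_j,\qquad T(k)=\bigoplus_{j=1}^sp^{jk}(T\cap V_j)\quad(k\ge1).$$
The groups $\Gamma/T(k)$ are finite and abelian-by-$Q$.

\begin{proposition}\label{Limit}
If $\Gamma/T(k)$ is IYB for infinitely many $k$, then $\Gamma$ has an affine model in which every
$V_{\le j}$ is an ideal.
\end{proposition}

\begin{proof}
{\it Step 1: the finite quotients.} Put $\nu=|Q|_p$ and $\overline T_k=T/T(k)$. For each $k$ as in
the statement, Lemma~\ref{local} gives a module $B_k$ of order $\nu|\overline T_k|$ and a surjective
1-cocycle $\pi_k:\Gamma/T(k)\to B_k$. The stabilizer of $0$ is a $p'$-group, so $\pi_k$ is injective
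on $\overline T_k$.

Let $d_k=\dim B_k/pB_k$. The group $\Gamma$ acts transitively on $B_k/pB_k$ through
$\GL_{d_k+1}(p)$, in which every $p$-element has order less than $p(d_k+1)$. As $T$ is abelian of
rank $n$, we get $p^{d_k}\le|Q|\,(p(d_k+1))^n$. Hence $d_k\le d$ for some $d$ independent of $k$.

Let $\Gamma$ act on $\Z\oplus B_k$ by $\gamma(m,b)=(m,\gamma b+m\pi_k(\gamma))$, and put $e=(1,0)$.
The cyclic module $(\Z\overline T_k)e$ is a commutative ring with identity $e$. It has the form
$\Z\oplus\ga_k$, where $\ga_k\subseteq B_k$ is the image of the augmentation ideal. This ideal is
nilpotent, since $\overline T_k$ and $B_k$ are $p$-groups. The map $t\mapsto te$ embeds
$\overline T_k$ in the group $1+\ga_k$, with index dividing $\nu$. The subgroup $1+p^2\ga_k$ has
index dividing $p^{2d}$. For $a\in\ga_k$ the binomial theorem gives
$(1+p^2a)^{p^m}=1+p^{m+2}a(1+a')$ with $a'\in\ga_k$. Therefore
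\begin{equation}\label{orders}
\text{the additive order of $x\in p^2\ga_k$ equals the multiplicative order of $1+x$.}
\end{equation}
If $k\ge m$, then $\overline T_k$ has $p^{mn}$ elements of order dividing $p^m$, and at least
$p^{mn-2d}$ of them lie in $1+p^2\ga_k$. By (\ref{orders}), $B_k$ has at least as many elements
killed by $p^m$. Hence
\begin{equation}\label{rank}
p^{mn-2d}\le|B_k/p^mB_k|\le p^{md}\qquad(k\ge m).
\end{equation}

{\it Step 2: the limit.} Since $\Gamma$ is topologically finitely generated, for each $m$ the
modules $B_k/p^mB_k$, together with their cocycles, fall into finitely many isomorphism classes.
Passing to a subsequence, we may assume that for each $m$ the class is constant for large $k$. The
inverse limit over $m$ is a finitely generated $\Z_p$-module $B$ with a continuous action of $\Gamma$
and a continuous 1-cocycle $\Gamma\to B$, which is surjective by compactness. For each $m$ and all
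large $k$ we have $B/p^mB\cong B_k/p^mB_k$, compatibly with the actions and cocycles. Let $L$ be the
quotient of $B$ by its torsion subgroup. By (\ref{rank}), $L$ has rank at least $n$.

{\it Step 3: the algebra.} As before, $\Gamma$ acts linearly on $E=\Q_pe\oplus\Q_pL$, and
$\Gamma e=e+L$. The set $e+L$ is a finite union of compact $T$-orbits, so $Te$ is open in it and
spans $E$. Let $R$ be the commutative algebra of endomorphisms of $E$ spanned by the image of $T$.
Then $x\mapsto xe$ is a bijection $R\to E$. Thus $R=\Q_p\oplus\ga$, where $\ga$ is the ideal that
corresponds to $\Q_pL$, and we identify $\ga$ with $\Q_pL$. The group $Q$ acts on $R$ by
conjugation.

Define $c(\gamma)\in1+\ga$ by $\gamma e=c(\gamma)e$. Then (i) and (iii) hold, and $c|_T$ is a
$Q$-equivariant homomorphism with open image in $1+\ga$. The map $\log c$ is defined on an open
subgroup of $T$, and it extends to a $Q$-equivariant linear surjection $V\to\ga$. As
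$\dim\ga\ge n$, this is an isomorphism. Identifying $V$ with $\ga$ by means of it, we obtain an
affine model.

{\it Step 4: the ideals.} Choose $f$ with $p^fT\subseteq\bigoplus_j(T\cap V_j)$. Let
$t\in p^{2d}(T\cap V_{\le j})$ and $t'\in T$. The order of $t$ in $\overline T_k$ divides
$p^{jk+f}$, and $te\in1+p^2\ga_k$. By (\ref{orders}), the element $y=(t'-1)(t-1)e$ of $p^2\ga_k$
satisfies $p^{jk+f}y=0$, and so $(1+y)^{p^{jk+f}}=1$. (Here $t-1$ and $t'-1$ are formed in the group
ring.) Hence
$$\bigl(1+(t'-1)(t-1)\bigr)^\nu e=t_ke$$
for some $t_k\in T$ with $p^{jk+f}t_k\in T(k)$. For $i>j$, the $V_i$-component of $t_k$ lies in
$p^{k-f}(T\cap V_i)$. So a limit point $t''$ of the $t_k$ lies in $T\cap V_{\le j}$. Reducing the
displayed equality modulo $p^m$ and letting first $k$ and then $m$ tend to infinity, we obtain
$\bigl(1+(c(t')-1)(c(t)-1)\bigr)^\nu=c(t'')$ in $R$. For small $t$ and $t'$ we may take logarithms,
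and we get
$$\log\bigl(1+(\exp t'-1)(\exp t-1)\bigr)\in V_{\le j}.$$
Replace $t,t'$ by $p^mt,p^mt'$, divide by $p^{2m}$ and let $m\to\infty$. It follows that the product
$t't$ lies in $V_{\le j}$.
\end{proof}

The next construction adds one dimension to $V$. It allows us to pass from a finite solvable group
$Q$ to a quotient $\overline Q$, and then to a normal $p$-subgroup of $\overline Q$.

Let $M$ be a normal $p$-subgroup of $\overline Q$ such that $D=\overline Q/M$ has a cyclic Sylow
$p$-subgroup, of order $p^a$. Let $\Gamma$ be a space group with point group $\overline Q$, with $T$
and $V=V_1\oplus\dots\oplus V_s$ as above, and let $\Delta$ be the preimage of $M$ in $\Gamma$. With
$U$ as in (\ref{cyc}), the group $\Sigma=\Z_p\rtimes U$ acts affinely on the line $X=\Q_p$, and
$\Sigma/p^a\Z_p\cong D/O_{p'}(D)$. Let $\widehat\Gamma$ be the group of triples
$(q,\gamma,\sigma)\in Q\times\Gamma\times\Sigma$ such that $q$ and $\gamma$ have the same image in
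$\overline Q$, and $q$ and $\sigma$ have the same image in $D/O_{p'}(D)$. It is a space group with
point group $Q$ and lattice $\widehat T=T\times p^a\Z_p$. We use the decomposition
$\widehat V=V_1\oplus\dots\oplus V_s\oplus X$, in this order.

\begin{lemma}\label{Restrict}
Suppose that $V^{\overline Q}=0$ and that $\widehat\Gamma/\widehat T(k)$ is IYB for infinitely many
$k$. Let $c$ be an affine model of $\widehat\Gamma$ given by Proposition~\ref{Limit}, with
$c(\widehat\Gamma)=1+\widehat L$, and put $L=\widehat L\cap V$. Then $V$ is a nilpotent ideal of
$\widehat V$, and the following hold.
\begin{enumerate}
\item There are a normal subgroup $\Delta_0$ of $\Gamma$ and a 1-cocycle $u:\Delta_0\to V$ such that
$\Delta_0$ has index at most $2$ in $\Delta$, $u$ is the identity on $\Delta_0\cap T$, and
$\exp u(\Delta_0)=1+L$. If $p$ is odd, then $\Delta_0=\Delta$.
\item Every value of $c$ has the form $1+x+v$ with $x\in X$, $v\in V$ and $x^2\equiv\kappa x$ modulo
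$V$, for some $\kappa\in p\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{Limit}, $V$ is an ideal, and it is nilpotent because $V^{\overline Q}=0$. Let
$\overline c$ be the reduction of $c$ modulo $V$. If $\widehat V/V\cong X$ has zero product, put
$u_1=\overline c-1$. Otherwise $\widehat V/V$ is spanned by an idempotent $\varepsilon$, which is
fixed by $Q$. Then $1+\kappa\varepsilon\mapsto1+\kappa$ turns $\overline c$ into a homomorphism
$\widehat\Gamma\to\Q_p^\times$. Its image has the form $1+p^j\Z_p$, and $j\ge1$ because it does not
contain $0$. In this case put $u_1=\log\overline c$. Statement 2 is now clear.

In both cases $u_1:\widehat\Gamma\to X$ is a 1-cocycle that extends the projection
$\widehat T\to X$. The cocycle $(q,\gamma,\sigma)\mapsto\sigma(0)$ has the same property, so
$u_1(q,\gamma,\sigma)=\sigma(x_0)-x_0$ for some $x_0\in X$. Consider the normal subgroup
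$\widehat\Delta=\{(q,\gamma,1)\in\widehat\Gamma\mid\gamma\in\Delta\}$ of $\widehat\Gamma$. It is
contained in the stabilizer $u_1^{-1}(0)$ of $x_0$. Its index there is prime to $p$, because the
stabilizer of $x_0$ in $\Sigma$ embeds in $U$.

Put $\widehat\Gamma_0=\overline c^{\,-1}(1)$ and
$\widehat\Delta_0=\widehat\Delta\cap\widehat\Gamma_0$. We have $\widehat\Gamma_0=u_1^{-1}(0)$, unless
$p=2$ and $\overline c$ is a homomorphism taking the value $-1$. Hence $\widehat\Delta_0$ is normal
in $\widehat\Gamma$, it has index at most $2$ in $\widehat\Delta$ (index $1$ if $p$ is odd), and its
index in $\widehat\Gamma_0$ is prime to $p$. The group $\widehat\Gamma_0$ acts transitively on $1+L$.
The number of orbits of $\widehat\Delta_0$ on $1+L$ modulo $p^mL$ divides both
$[\widehat\Gamma_0:\widehat\Delta_0]$ and $|L/p^mL|$, so it is $1$. By compactness,
$c(\widehat\Delta_0)=1+L$.

Since $V$ is nilpotent, $\log c$ is a 1-cocycle $\widehat\Delta_0\to V$. The projection
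$\widehat\Delta\to\Delta$ is surjective, and its kernel is finite and acts trivially on $V$. Hence
$\log c$ factors through the image $\Delta_0$ of $\widehat\Delta_0$, and gives the required cocycle
$u$. On $\Delta_0\cap T$ it is a homomorphism that agrees with the identity on an open subgroup, so
it is the identity.
\end{proof}

\section{Quotients with a non-cyclic Sylow subgroup}\label{NonCyclic}

We begin with the minimal configurations.

\begin{lemma}\label{Minimal}
Let $Q$ be a finite solvable group with a non-cyclic Sylow $p$-subgroup. Then $Q$ has a quotient
$\overline Q=N\rtimes H$, where $N$ is elementary abelian of order $p^r$ with $r\ge2$, the group $H$
acts faithfully on $N$ and has cyclic Sylow $p$-subgroups, and one of the following holds:
\begin{enumerate}
\item[(a)] $N$ is a minimal normal subgroup of $\overline Q$;
\item[(b)] $N$ is the product of two normal subgroups of $\overline Q$ of order $p$, and $H$ is a
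$p'$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline Q$ be a quotient of least order with a non-cyclic Sylow $p$-subgroup. Then
$O_{p'}(\overline Q)=1$, so $N=O_p(\overline Q)$ contains its centralizer. If $N$ were cyclic, then
$\overline Q/N$ would be abelian and $N$ would be a Sylow subgroup. So $N/\Phi(N)$ is not cyclic, and
minimality gives $\Phi(N)=1$. Let $M\le N$ be a minimal normal subgroup. If $M=N$ we have (a), since
a self-centralizing minimal normal subgroup of a solvable group is complemented.

Otherwise $|N/M|=p$. We claim that $M$ has a $\overline Q$-invariant complement $M'$ in $N$. The
Fitting subgroup $F$ of $\overline Q/N$ is a $p'$-group. The $F$-isotypic component of $N$ that maps
onto $N/M$ is $\overline Q$-invariant. If it is not $N$, then it meets $M$ trivially and we take it
as $M'$. If it is $N$, then $F$ acts by scalars. So $F$ is central, $\overline Q/N=F$, and Maschke's
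theorem proves the claim. As $\overline Q/M'$ has cyclic Sylow $p$-subgroups, $|M|=p$. Then
$\overline Q/N$ is a group of diagonal matrices, and (b) follows from the Schur--Zassenhaus theorem.
\end{proof}

In the next two propositions $Q$ is a finite solvable group with a quotient $\overline Q$ as in
Lemma~\ref{Minimal}. In each proof we choose $\Gamma$, $M$ and a decomposition of $V$. We then
suppose that $\widehat\Gamma/\widehat T(k)$ is IYB for infinitely many $k$, and derive a
contradiction from Lemma~\ref{Restrict}.

\begin{proposition}\label{Reducible}
In case (b), if $p$ is odd, then there are infinitely many finite abelian-by-$Q$ groups that are not
IYB.
\end{proposition}

\begin{proof}
Write $N=\GEN g\times\GEN h$ with both factors normal in $\overline Q$. Let $\zeta$ be a primitive
$p$-th root of unity, and put $K=\Q_p(\zeta)$, $\mathcal O=\Z_p[\zeta]$ and
$\gp=(\zeta-1)\mathcal O$. As $p$ is odd, $p\in\gp^2$. Let
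$$V=K\times K,\qquad T=\{(x,y)\in\mathcal O\times\mathcal O\mid x\equiv y\bmod\gp\},$$
and let $g$ and $h$ act as multiplication by $(1,\zeta)$ and $(\zeta,1)$, respectively. An element of
$H$ that conjugates $g$ to $g^i$ and $h$ to $h^j$ acts by
$(x,y)\mapsto\omega\cdot(\sigma_j(x),\sigma_i(y))$. Here $\sigma_i$ is the automorphism
$\zeta\mapsto\zeta^i$ of $K$, and $\omega\in\Z_p$ is the $(p-1)$-th root of unity congruent to $ij$.
This makes $T$ a $\overline Q$-module.

In an extension of $T$ by $N$ with class $\beta$, the commutator of lifts of $g$ and $h$ has a well
defined image $w(\beta)$ in $T/(\gp\times\gp)=\F_p$. The map $w$ is additive. It is also
$H$-invariant, since $H$ acts by the determinant both on this quotient and on $\Lambda^2N$. In
$V\rtimes N$ the elements
\begin{equation}\label{gens}
\Bigl(\bigl(\tfrac1{1-\zeta},0\bigr),g\Bigr)\quad\text{and}\quad
\Bigl(\bigl(0,\tfrac1{\zeta-1}\bigr),h\Bigr)
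\end{equation}
have commutator $(1,1)$, and their $p$-th powers lie in $T$. Together with $T$ they generate an
extension whose class $\beta$ has $w(\beta)=1$. Let $\Gamma$ be the space group with class
$\cor\beta\in H^2(\overline Q,T)$. Then $w(\res\cor\beta)=|H|\ne0$ in $\F_p$. Take $M=\GEN g$ and
$s=1$, and suppose that Lemma~\ref{Restrict} applies.

The algebra structure on $V$ given by that lemma is zero. Indeed, the two factors $K$ are the fixed
spaces of $g$ and $h$. So they are nilpotent subalgebras that are irreducible under $N$, and each has
zero product. The product of one factor with the other involves only characters of $N$ that are
non-trivial on both $g$ and $h$, and these do not occur in $V$. Hence $L=u(\Delta)$. This lattice is
$g$-invariant and contains $T$ with index at most $p$.

Let $\tilde g,\tilde h\in\Gamma$ be lifts of $g,h$, and let $v:\Gamma\to V$ be a 1-cocycle that is
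the identity on $T$. The commutator of $\tilde g$ and $\tilde h$ equals
$(g-1)v(\tilde h)-(h-1)v(\tilde g)$, and its first coordinate is a unit. On $\Delta$ the cocycles $u$
and $v$ differ by a coboundary, whose first coordinate is zero. Therefore
$a=u(\tilde g)=(a_1,a_2)\in L$ satisfies
$$(\zeta-1)a_1\in\mathcal O^\times.$$

Choose an element of $\widehat\Gamma$ lying over $h$, and let $1+x+v'$ be the value of $c$ on it,
with $x\in X$ and $v'\in V$. Since $X=\widehat V^N$ is a subalgebra, $x^2=\kappa x$ with
$\kappa\in p\Z_p$. Multiplication by $x$ commutes with $N$. So it acts on $V=K\times K$ as a pair of
scalars $(\rho_1,\rho_2)$, and $\rho_i\in\{0,\kappa\}$. The linear part of the affine action of the
chosen element preserves $L$, and on $V$ it is multiplication by
$\lambda=((1+\rho_1)\zeta,\,1+\rho_2)$.

Both $g$ and $\lambda$ preserve $T$ and are congruent to $1$ modulo $\gp\times\gp$. Hence they act
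trivially on $L/T$. From $(g-1)a=(0,(\zeta-1)a_2)\in T$ we get $a_2\in\mathcal O$. But then
$$(\lambda-1)a=\bigl((\zeta-1+\rho_1\zeta)a_1,\ \rho_2a_2\bigr)$$
has a unit as first coordinate and has second coordinate in $\gp$. So it does not lie in $T$, a
contradiction.
\end{proof}

For case (a) we use a variant of the Magnus embedding. We also need Olson's theorem \cite{Olson}:
every sequence of $r(p-1)+1$ elements of $C_p^r$ has a non-empty subsequence with trivial product.

\begin{proposition}\label{Irreducible}
In case (a), there are infinitely many finite abelian-by-$Q$ groups that are not IYB.
\end{proposition}

\begin{proof}
Put $|H|_p=p^a$. If $r=2$ and $a>0$, then $H$ has more than one Sylow $p$-subgroup. So it contains
$\SL_2(p)$, and $p\le3$ by solvability. If $p=3$, then $H$ is $\SL_2(3)$ or $\GL_2(3)$, and $Q$ maps
onto $A_4$ or $S_4$. These groups fall under case (a) for the prime $2$, and we use them as
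$\overline Q$ instead. So we may assume that $(p,r,a)\ne(3,2,1)$.

{\it Step 1: the space group.} Let $P$ be the projective cover of $N$ as a $\Z_pH$-module, and let
$H_0$ be a Hall $p'$-subgroup of $H$. Then $P/pP$ is a direct summand of $N\otimes\F_p[H/H_0]$. By
(\ref{cyc}), the composition factors of $\F_p[H/H_0]$ are one-dimensional. So $P/pP$ has at most
$p^a$ composition factors, all of dimension $r$. Hence $Z=\Q_p\otimes P$ has length at most $p^a$
and has no trivial constituent.

Let $\overline Q$ act on $\Z_pN$, with $N$ acting by multiplication and $H$ by conjugation, and let
$I$ be the augmentation ideal. We identify $I/I^2$ with $N$ by $n-1\mapsto n$. Lift $P\to N$ to an
$H$-homomorphism $P\to I$. It extends to a $\overline Q$-homomorphism $\varphi:\Z_pN\otimes P\to I$,
which is surjective by Nakayama's lemma. Put $T=\ker\varphi$ and
$$\Gamma=\{(m,n\eta)\in(\Z_pN\otimes P)\rtimes\overline Q\mid n\in N,\ \eta\in H,\ \varphi(m)=n-1\}.$$
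Take $M=N$. The class $\alpha\in H^2(N,T)$ of $\Delta$ is, up to sign, the image of $1$ under the
connecting maps of
$$0\to I\to\Z_pN\to\Z_p\to0\qquad\text{and}\qquad0\to T\to\Z_pN\otimes P\to I\to0.$$
The middle terms are free over $\Z_pN$. So these maps give an isomorphism of the Tate group
$\widehat H^0(N,\Z_p)=\Z/p^r\Z$ onto $H^2(N,T)$, and
\begin{equation}\label{order}
\alpha\text{ has order }p^r.
\end{equation}

Write $V=V^N\oplus W$, where $W^N=0$. Every non-trivial character of $N$ occurs in $W$ with
multiplicity $\operatorname{rank}P-1$. The augmentation $\epsilon:\Z_pN\otimes P\to P$ kills $W$ and
identifies $V^N$ with $Z$. In particular, $V^{\overline Q}=0$. Write $Z=Z'\oplus Y$ with $Y$
irreducible, and take
$$V_1=Z',\qquad V_2=W,\qquad V_3=Y.$$
Let $Y_0$ be the projection of $P$ to $Y$, and let $\psi:\Delta\to Y_0$ send $(m,n)$ to the
projection of $\epsilon(m)$. This is a homomorphism that extends the projection $T\to Y$. As $P$ has
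a unique maximal submodule, the map $P\to N$ factors through a map $\vartheta:Y_0\to N$. Reducing
$\varphi(m)=n-1$ modulo $I^2$ shows that
\begin{equation}\label{theta}
\vartheta\psi\text{ is the natural map }\Delta\to N.
\end{equation}
Suppose now that Lemma~\ref{Restrict} applies. Then $V$ is a nilpotent algebra, $Z'$ and
$Z'\oplus W$ are ideals, and the quotient $Y$ has zero product.

{\it Step 2: every product of $p^{r-1}$ elements of $V$ is zero.} By $N$-invariance, $Z$ is a
subalgebra and $ZW\subseteq W$. Hence
$$Z^2\subseteq Z\cap(Z'\oplus W)=Z'\qquad\text{and}\qquad Z'W\subseteq Z'\cap W=0.$$

Assume first that $r\ge3$ with $p$ odd, or that $r\ge4$. Then $r\le p^{r-2}$ and
$r(p-1)+3\le p^{r-1}$. Since $\GL_r(p)$ has an element of order $p^a$, we have $p^{a-1}<r$, and so
$p^a<p^{r-1}$. Extend scalars, and consider a product of $p^{r-1}$ factors, each of which lies in $Z$
or is an $N$-eigenvector in $W$. If all the factors lie in $Z$, then the product is zero, because $Z$
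is nilpotent and has length at most $p^a$ as a module. If some factor lies in $W$ and two lie in $Z$,
then it is zero because $Z^2W=0$. Otherwise at least $r(p-1)+2$ factors lie in $W$. By Olson's
theorem, a non-empty proper subset of these has an $N$-invariant product. That product lies in
$(Z'\oplus W)^N=Z'$, and so it annihilates any remaining factor from $W$.

It remains to treat $r=2$ and $(p,r)=(2,3)$. If $r=2$, then either $a=0$, or $H=\GL_2(2)$ and $N$ is
a projective $\F_2H$-module. If $(p,r)=(2,3)$, then $H$ has order $7$ or $21$. In all these cases
$P/pP=N$, so $Z$ is irreducible and $Z'=0$. Thus $Z^2=0$ and $W$ is an ideal. Let $\ell\ge1$ be the
length of the $\overline Q$-module $W$. By nilpotency $V^\ell W=0$, and hence $V^{\ell+1}=0$. If
$r=2$, then $W$ is the sum of the $p+1$ non-trivial irreducible $\Q_pN$-modules, each occurring once,
and $H$ fixes none of them. So $\ell\le(p+1)/2$, which gives $\ell+1\le p$. If $(p,r)=(2,3)$, then
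$H$ permutes the non-trivial characters of $N$ transitively, and each has multiplicity $2$. So
$\ell\le2$ and $\ell+1\le p^{r-1}$. This proves the claim.

{\it Step 3: the contradiction.} The projection of $u$ to $Y$ is a homomorphism $\Delta_0\to Y$ that
agrees with $\psi$ on a subgroup of finite index. So it equals $\psi|_{\Delta_0}$. As $Y$ has zero
product, the element $\exp u(\gamma)-1$ of $L$ also projects to $\psi(\gamma)$. Thus $L$ projects
into $Y_0$. Let $\ga$ be the kernel of the additive map $L\to Y_0\to N$ defined by $\vartheta$. Then
$pL\subseteq\ga$, and by (\ref{theta}),
$$1+\ga=\exp(\Delta_0\cap T).$$
For $t\in\Delta_0\cap T$, multiplication by $\exp t$ is the linear part of the action of $t$ on
$1+L$, so it preserves $L$. Hence $\ga L\subseteq L$. Products project to zero in $Y$, so in fact
$\ga L\subseteq\ga$. It follows that $\ga$ is an ideal of the ring $S$ generated by $L$, and that
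$pS\subseteq\ga$. For $b\in L$, Step 2 now gives
$$(1+b)^{p^{r-1}}\equiv1+b^{p^{r-1}}=1\pmod\ga.$$
Taking logarithms, we obtain $p^{r-1}u(\Delta_0)\subseteq T$.

The image of $\Delta_0$ in $N$ is normal in $\overline Q$ and has index at most $2$, so it is $N$.
Choose a section $\tau:N\to\Delta_0$. Its factor set represents $\alpha$ and is the coboundary of
$u\tau:N\to V$. Since $p^{r-1}u\tau$ takes values in $T$, we get $p^{r-1}\alpha=0$. This contradicts
(\ref{order}).
\end{proof}

\begin{theorem}\label{Main}
Let $Q$ be a finite group.
\begin{enumerate}
\item If all Sylow subgroups of $Q$ are cyclic, then every finite abelian-by-$Q$ group is IYB.
\item If every finite abelian-by-$Q$ group is IYB, then all Sylow subgroups of $Q$ of odd order are
cyclic. Moreover, either the Sylow $2$-subgroups of $Q$ are cyclic, or $Q$ maps onto
$C_2\times C_2$.
\end{enumerate}
In particular, if $Q$ does not map onto $C_2\times C_2$, then every finite abelian-by-$Q$ group is
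IYB if and only if all Sylow subgroups of $Q$ are cyclic.
\end{theorem}

\begin{proof}
The first statement is Corollary~\ref{Zgroup}. In the second, $Q$ itself is IYB, and hence solvable.
Suppose that a Sylow $p$-subgroup of $Q$ is not cyclic, and take $\overline Q$ as in
Lemma~\ref{Minimal}. By Propositions~\ref{Reducible} and \ref{Irreducible}, case (b) holds and $p=2$.
Then $H$ is a group of diagonal matrices over $\F_2$, so $H=1$ and $\overline Q=C_2\times C_2$.
\end{proof}

\begin{corollary}
Let $n$ be a positive integer not divisible by $4$. Every finite group with an abelian normal
subgroup of index $n$ is IYB if and only if $n$ is square-free.
\end{corollary}

\begin{proof}
Groups of square-free order have cyclic Sylow subgroups. If $p^2$ divides $n$, then $p$ is odd, and
we apply Theorem~\ref{Main} to $Q=C_p\times C_p\times C_{n/p^2}$.
\end{proof}

\section{Examples}\label{Examples}

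For the quotient $C_p\times C_p$ the construction is easy to write down.

\begin{example}{\rm
Let $p$ be odd and $Q=\overline Q=C_p\times C_p$. Use the notation of the proof of
Proposition~\ref{Reducible}, and call the two elements in (\ref{gens}) $\tilde g$ and $\tilde h$.
Their commutator $(1,1)$ generates $T$ as a $\Z_pN$-module. Hence $\widehat\Gamma$ is the closed
subgroup of $(V\rtimes N)\times\Z_p$ generated by $(\tilde g,0)$ and $(\tilde h,1)$. The group
$$G_k=\widehat\Gamma/(p^kT\times p^{2k+1}\Z_p)$$
is a $2$-generated metabelian group of order $p^{2pk+2}$, and it has an abelian normal subgroup of
index $p^2$. For all sufficiently large $k$ it is not IYB. The index $p^2$ is the least possible, by
Corollary~\ref{Zgroup}. The proof uses compactness and does not give an explicit value of $k$.}
\end{example}

Theorem~\ref{Main} does not decide the solvable groups $Q$ that map onto $C_2\times C_2$ and have
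cyclic Sylow subgroups for all odd primes. Some of them, such as $S_4\times C_2$, are covered by
Proposition~\ref{Irreducible}. The next example covers others, including many $2$-groups.

\begin{example}{\rm
If $Q$ maps onto $C_2^4$, then some finite abelian-by-$Q$ group is not IYB. To see this, write
$C_2^4=\GEN z\times E$. Let $T$ be the augmentation ideal of $\Z_2E$, with $z$ acting as $-1$. Let
$\Gamma\le V\rtimes C_2^4$ be generated by $T$, $(0,z)$ and the elements $(\frac12(e-1),e)$ with
$e\in E$. Pull $\Gamma$ back to a space group with point group $Q$, and suppose that this has an
affine model. Since $z$ acts as $-1$, the product on $V$ is zero. So $c-1$ is a 1-cocycle, and it
factors through a 1-cocycle $u:\Gamma\to V$ that is the identity on $T$ and whose image $L$ is a
lattice.

The abelian group $C_2^4$ acts transitively and affinely on $B=L/T$. As in Step 1 of
Proposition~\ref{Limit}, this makes $B$ a commutative ring in which $\gamma-1$ acts as multiplication
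by $u(\gamma)+T$, and $(1+b)^2=1$ for all $b\in B$. Hence $b^2=-2b$, $2bb'=0$ and $b^2b'=0$. Suppose
that $b_1b_2b_3\ne0$. Then the seven square-free monomials in $b_1,b_2,b_3$ satisfy no non-trivial
relation with coefficients in $\{0,\pm1\}$, as one sees on multiplying by the monomial complementary
to a shortest term. This gives $|B|\ge2^7$, whereas $|B|\le16$. So $B^3=0$.

Let $\chi$ be a non-trivial character of $E$, with kernel $\GEN{e_1,e_2}$. As $B^3=0$, the operator
$(ze_1-1)(ze_2-1)=(1+e_1)(1+e_2)$ maps $L$ into $T$. On $V$ it is $4$ times the projection onto the
$\chi$-eigenspace, and $\chi$ maps the intersection of $T$ with this eigenspace onto $8\Z_2$. Hence
$\chi(L)\subseteq2\Z_2$. The commutator of lifts $\tilde z,\tilde e$ of $z$ and $e\in E$ equals
$(z-1)u(\tilde e)-(e-1)u(\tilde z)$, so $\chi$ maps it into $4\Z_2$. For the generators above this
commutator is $1-e$, and we get a contradiction by choosing $e$ with $\chi(e)=-1$. The claim now
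follows from Proposition~\ref{Limit}.}
\end{example}

The only step missing from a complete classification is the case $p=2$ of
Proposition~\ref{Reducible}. If it holds, then the equivalence in Theorem~\ref{Main} is valid for
every finite group $Q$. Our proof of that proposition uses $p\in\gp^2$ twice, and this fails for
$p=2$. We do not know whether every finite abelian-by-$(C_2\times C_2)$ group is IYB.

\end{document}
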